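\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf 1}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\esslim}{\operatorname*{ess\,lim\,inf}}

\title{Global solutions of a degenerating Cahn--Hilliard system\\ beyond complete damage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the model of Heinemann and Kraus for phase separation and complete damage in a quasi-static elastic body. Their global weak solutions live on a domain that is correct only up to a fineness $\eta>0$, and they satisfy a one-sided variational inequality and an energy inequality in place of the damage inclusion.

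We prove that the system itself is globally solvable. The equations hold on the exact time-dependent domain, and the inclusion holds in the sense of measures and almost everywhere. The body may be any Lipschitz domain and the stiffness may degenerate at any rate. With the logarithmic potential, the mobility may also vanish in the pure phases. Detached fragments are retained in the energy inequality. We show that they are chemically decoupled from the body if the mobility vanishes cubically, and that this exponent is optimal. Finally, an example shows that energy is lost at the moment of rupture. Hence no energy identity holds in general, and the two inequalities of the earlier formulation do not imply the inclusion.
\end{abstract}

\section{Problem description}

Solder alloys age through two processes that drive each other. The constituents demix, and the misfit between the phases produces stresses which degrade the material until cracks and voids open. The first process is commonly described by the Cahn--Hilliard equation \cite{CH58}, the second by the gradient theory of damage \cite{FN96}. They were coupled in \cite{HK11} for \emph{incomplete} damage, where some stiffness is always retained.

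If the stiffness may vanish, the energy no longer controls the displacement. Global results for this \emph{complete} damage are known for rate-independent evolutions \cite{BMR09} and for viscoelastic bodies \cite{MRZ10,RR14}. For rate-dependent damage in a quasi-static body, Heinemann and Kraus introduced a formulation on a time-dependent domain, first for the mechanical problem \cite{HK15a} and then for the coupled one \cite{HK15b}. Strong solutions of a related scalar model were constructed in \cite{AS20} on a time interval preceding the first rupture. Even for incomplete damage, the validity of the damage inclusion with a $p$-Laplacian on nonsmooth domains is left open in \cite[Remark 3.4]{KRZ15}.

Let $\Omega\subset\R^n$ be the body and $D\subseteq\partial\Omega$ its Dirichlet boundary. For a relatively open set $U\subseteq\ol\Omega$, let $\mathfrak A_D(U)$ be the union of those components $P$ of $U$ for which $\C H^{n-1}(P\cap D)>0$. We call the other components \emph{fragments}.

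\medskip\noindent\textbf{Degenerating PDE system on a time-dependent domain.}
\emph{Find a concentration $c$, a displacement $u$, a damage variable $z$ and a potential $\mu$ such that}
\begin{equation}\label{sys}
\begin{aligned}
&\dv W_{,e}(c,\epsilon(u),z)=0,\\
&c_t=\dv J,\qquad J=m(c,z)\big(M(c)\nabla\mu+\theta\nabla c\big),\\
&\mu=-\Delta c+\Psi'(c)+W_{,c}(c,\epsilon(u),z),\\
&z_t+\xi-\Delta_pz+W_{,z}(c,\epsilon(u),z)+f'(z)=0,\qquad \xi\in\partial I_{(-\infty,0]}(z_t)
\end{aligned}
\end{equation}
\emph{in $F(t)=\mathfrak A_D(\{z(t)>0\})$, with $c(0)=c_0$, $z(0)=z_0$, $u=b$ on $F(t)\cap D$, $z=0$ on $\partial F(t)\setminus F(t)$, and the remaining natural boundary conditions on $F(t)\cap\partial\Omega$.}
\medskip

Here $\epsilon(u)$ is the symmetric gradient, and $z=0$ means complete damage. The elastic energy density is
\[
W(c,e,z)=g(z)\varphi(c,e),\qquad \varphi(c,e)=\varphi^1e:e+\varphi^2(c):e+\varphi^3(c),
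\]
and both $g$ and $m$ vanish at $z=0$. We treat two cases.
\begin{itemize}
\item[(R)] \emph{Regular potential:} $M\equiv1$ and $\theta=0$. With $m=m(z)$ this is the system of \cite{HK15b}.
\item[(L)] \emph{Logarithmic potential:} $M(c)=1-c^2$ and $\theta>0$. The chemical energy density is $\Psi+\theta\Phi$ with $\Phi(c)=\frac12[(1+c)\ln(1+c)+(1-c)\ln(1-c)]$, and $J=mM\nabla(\mu+\theta\Phi'(c))$. The mobility then also degenerates in the pure phases, as in \cite{EG96}. This case is not covered by \cite{HK15b}.
\end{itemize}

The main theorem of \cite{HK15b}, Theorem 4.5 there, gives global \emph{weak solutions with fineness $\eta>0$} on $C^2$-domains when $g'$ is bounded away from zero. Their domain may exceed $F(t)$ by a set of measure less than $\eta$. The inclusion is replaced by a one-sided variational inequality and a total energy inequality, and it is recovered only for smooth solutions \cite[Theorem 3.7]{HK15a}.

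Our main result (Theorems \ref{thm:main} and \ref{thm:excl}) is that \eqref{sys} has a global solution on the exact domain $F$, in both cases and on Lipschitz domains, which satisfies
\begin{equation}\label{law}
z_t=-\big(W_{,z}+f'(z)-\Delta_pz\big)^+ .
\end{equation}
This law cannot be obtained through an energy identity. Indeed, Theorem \ref{thm:loss} shows that energy is lost at rupture, and after that the two inequalities admit solutions that violate \eqref{law} (Remark \ref{rem:spur}). We therefore pass to the limit locally in $\{z>0\}$. The difficulty is the product $W_{,z}z_t$, whose first factor is only integrable. We control it by combining the H\"older continuity of $z$ with a bound for the quadratic variation of the strain in time.

In one respect we obtain less than \cite[Definition 2.1]{HK15b} asks for. We let fragments continue to evolve, keep their energy in the energy inequality, and exclude them afterwards by restriction. A fragment may thus act on the body across a crack of zero width. Theorem \ref{thm:cubic} rules out the chemical part of this interaction if $m=O(z^3)$. We do not prove that, with $\eta=0$, every fragment can be frozen when it detaches so that $c\in L^\infty(0,T;H^1(\Omega))$ and the energy inequality with jump terms holds. That question remains open. For $\eta>0$ we obtain these properties together with \eqref{law} and with finitely many jumps (Corollary \ref{cor:eta}).

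\medskip\noindent\textbf{Plan of the paper.}
Section \ref{s2} fixes the notion of solution and derives \eqref{law} from it. Section \ref{s3} constructs a solution as the limit of a regularized time-discrete system. Section \ref{s4} contains the main theorems and the two examples showing their sharpness.

\section{Assumptions and notion of solutions}\label{s2}

We make the following assumptions.
\begin{itemize}
\item[(A1)] $\Omega$ is a bounded Lipschitz domain, $D$ is measurable with $\C H^{n-1}(D)>0$, and $p>n$.
\item[(A2)] $f,g\in C^1([0,1])$, $g'\ge0$, $g(0)=0$ and $g>0$ on $(0,1]$. The function $m$ is bounded and continuous on $\R\times[0,1]$, with $m(c,0)=0$ and $\inf_{\R\times[\delta,1]}m>0$ for all $\delta>0$.
\item[(A3)] $\varphi\ge0$, the tensor $\varphi^1$ is symmetric and positive definite, and $\varphi^2,\varphi^3,\Psi$ are $C^1$ on $\R$. In case (R), $\Psi$ is bounded below and
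\[
|\varphi^2|^2+\varphi^3\le C(1+c^2),\qquad |\Psi'|+|\varphi^3_{,c}|\le C(1+|c|^{q-1}).
\]
If $n\ge3$, then $2\le q<2n/(n-2)$ and $|\varphi^2_{,c}|\le C$. If $n\le2$, then $4\le q<\infty$ and $|\varphi^2_{,c}|\le C(1+|c|)$.
\item[(A4)] $b\in W^{1,1}(0,T;H^1(\Omega;\R^n))$, $c_0\in H^1(\Omega)$ and $z_0\in W^{1,p}(\Omega)$, with $0\le z_0\le1$ and, in case (L), $|c_0|\le1$.
\end{itemize}
For $n=2,3$ these include the hypotheses of \cite{HK15b}, with two provisos. We state the lower bound on $\Psi$ explicitly, and for $n=3$ we need $\varphi^2$ Lipschitz in case (R), as it is for a linear eigenstrain.

In case (L) only the values $|c|\le1$ matter. After composing $\Psi,\varphi^2,\varphi^3$ with a bounded Lipschitz $C^1$-function that is the identity on $[-1,1]$, we may assume that they and their derivatives are bounded. In both cases
\begin{equation}\label{coer}
|e|^2+|\varphi_{,e}|^2\le C(\varphi+1+c^2),\qquad \varphi\le C(1+c^2+|e|^2).
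\end{equation}

We write $\|\cdot\|$ for $L^2$-norms, $\Omega_T=\Omega\times(0,T)$, and $H^1_D$ for the vector fields in $H^1(\Omega;\R^n)$ vanishing on $D$. We use the cut-off $\vartheta_\delta(s)=\min\{(s-\delta)^+/\delta,1\}$ and the abbreviations
\[
A(z)=|\nabla z|^{p-2}\nabla z,\qquad v=-z_t,\qquad h=W_{,z}+f'(z),\qquad G=\{z>0\}\subseteq\ol\Omega\times[0,T].
\]
The function $z$ will be continuous and nonincreasing in time. So $G$ is \emph{shrinking}: it is relatively open and its sections $G(t)$ decrease. Compact subsets of $G$, to which the subscript ``loc'' refers, may meet the boundary of $\Omega_T$.

A \emph{cell} is a relatively open set $N\subseteq\ol\Omega$ such that $N\cap\Omega$ is a Lipschitz domain. We fix a countable base of cells. A \emph{cylinder} is a set $N\times[0,t^*]$ with $\ol N\subset G(t^*)$ and $t^*/T$ dyadic. Every compact subset of $G$ is covered by finitely many cylinders. If $U$ is the union of a finite chain of overlapping cells starting with $N$, Korn's inequality gives
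\begin{equation}\label{korn}
\|y\|_{H^1(U)}\le C\|\epsilon(y)\|_{L^2(U)}
\end{equation}
in two situations: if $\C H^{n-1}(N\cap D)>0$ and $y=0$ on $N\cap D$, or if $y$ is orthogonal in $L^2(N)$ to the rigid motions.

\begin{definition}[Solution of the coupled system]\label{def}
A tuple $(c,u,z,\mu,J)$ is a \emph{solution} if the following hold.
\begin{itemize}
\item[(i)] \emph{Spaces.}
\begin{align*}
&z\in L^\infty(0,T;W^{1,p}(\Omega))\cap H^1(0,T;L^2(\Omega)),&& z(0)=z_0,\ z\ge0,\ v\ge0,\\
&c\in L^\infty(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)^*),&& c(0)=c_0,\ |c|\le1\text{ in case (L)}.
\end{align*}
Moreover $\mu\in L^2_\loc(G)$, and $J=\sqrt{mM}\,Y$ with $Y\in L^2(\Omega_T;\R^n)$ vanishing outside $G$. For a.e.\ $t$ we have $u(t)\in H^1_\loc(G(t);\R^n)$ and $u(t)=b(t)$ on $D\cap G(t)$. The strain $e=\epsilon(u)$ is measurable on $G$, with $W\one_G\in L^\infty(0,T;L^1(\Omega))$ and $W_{,z}\in L^1(G)$.
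\item[(ii)] \emph{Mechanical equilibrium.} For a.e.\ $t$ and all $\zeta\in H^1_D$,
\begin{equation}\label{force}
\int_{G(t)}W_{,e}:\epsilon(\zeta)=0 .
\end{equation}
\item[(iii)] \emph{Diffusion.}
\begin{align}
\int_\Omega(c(t)-c(s))\zeta&=-\int_s^t\!\!\int_\Omega J\cdot\nabla\zeta,\label{mass}\\
\int_G m^{-1}J\cdot\zeta&=\int_G\big(-\mu\dv(M(c)\zeta)+\theta\nabla c\cdot\zeta\big),\label{flux}\\
\int_G\mu\zeta&=\int_G\big(\nabla c\cdot\nabla\zeta+(\Psi'(c)+W_{,c})\zeta\big).\label{chem}
\end{align}
In \eqref{mass}, $s<t$ and $\zeta\in H^1(\Omega)$. In \eqref{flux}, $\zeta\in C_c^\infty(G\cap\Omega_T;\R^n)$. In \eqref{chem}, $\zeta\in L^2(0,T;H^1(\Omega))$ has compact support in $G$.
\item[(iv)] \emph{Damage.} For a.e.\ $t$ and all $0\le\zeta\in W^{1,p}(\Omega)$,
\begin{equation}\label{VI}
\int_{G(t)}\big(A(z)\cdot\nabla\zeta+(h-v)\zeta\big)\le0 .
\end{equation}
Moreover $(|A(z)|+|h|)v\in L^1_\loc(G)$, and for all $0\le\psi\in C^1_c(G)$,
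\begin{equation}\label{LE}
\int_G\psi v^2\le\frac1p\int_\Omega\psi(0)|\nabla z_0|^p+\int_G\Big(\frac1p\psi_t|\nabla z|^p+\big(A(z)\cdot\nabla\psi+h\psi\big)v\Big).
\end{equation}
\item[(v)] \emph{Energy inequality.} For a.e.\ $t$,
\begin{equation}\label{EI}
\C E(t)+\int_0^t\!\!\int_\Omega(|Y|^2+v^2)\le\C E_0+\int_0^t\!\!\int_{G(s)}W_{,e}:\epsilon(b_t),
\end{equation}
where
\[
\C E(t)=\int_\Omega\Big(\frac1p|\nabla z|^p+f(z)+\frac12|\nabla c|^2+\Psi(c)+\theta\Phi(c)\Big)+\int_{G(t)}W .
\]
Here $\C E_0$ is the infimum of this expression for $(c_0,z_0)$ over all $u\in H^1_\loc(G(0);\R^n)$ with $u=b(0)$ on $D\cap G(0)$.
\end{itemize}
\end{definition}

In case (R), \eqref{flux} says that $\mu\in L^2_tH^1_{x,\loc}(G)$ and $J=m\nabla\mu$. In case (L) it is a formulation of the type used in \cite{EG96}. If $\min g'>0$, then $e\in L^2(G)$ by \eqref{coer}. The condition without a counterpart in \cite{HK15b} is \eqref{LE}.

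Since $h\ge-C$ and $\nabla z=0$ a.e.\ on $\{z=0\}$, \eqref{VI} implies
\begin{equation}\label{sub}
\int_\Omega A(z)\cdot\nabla\zeta\le\int_\Omega(v+C)\zeta\qquad\text{for a.e.\ $t$ and all }0\le\zeta\in W^{1,p}(\Omega).
\end{equation}

\begin{proposition}[Damage law]\label{prop:law}
For every solution there is a Radon measure $\xi\ge0$ on $G$ with
\begin{equation}\label{xi}
\int_G\psi\,d\xi=-\int_G\big(A(z)\cdot\nabla\psi+(h+z_t)\psi\big)\qquad\text{for all }\psi\in C_c^1(G).
\end{equation}
It satisfies $\xi z_t=0$ in the sense that
\begin{equation}\label{compl}
\lim_{\rho\to0^+}\int_K\frac{z(t)-z(t+\rho)}\rho\,d\xi=0\qquad\text{for all compact }K\subset G\cap\{0<t<T\}.
\end{equation}
Consequently $\Delta_pz$ is a Radon measure in $G\cap\Omega_T$, and \eqref{law} holds there as an identity of measures. It also holds a.e.\ if $\Delta_pz$ is replaced by its Lebesgue density.
\end{proposition}

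\begin{proof}
By \eqref{VI} the right side of \eqref{xi} is a positive functional, so $\xi$ exists. Put $v_\rho=(z(t)-z(t+\rho))/\rho\ge0$. These functions converge to $v$ in $L^2$.

Let $y=e^z$ and test \eqref{sub} with $\zeta=y(t)^{p-1}(y(t)-y(t+\rho))$. Then $\rho v_\rho\le\zeta\le e^p\rho v_\rho$, and by convexity
\[
A(z)\cdot\nabla\zeta\ge\tfrac1p\big(|\nabla y(t)|^p-|\nabla y(t+\rho)|^p\big)+(p-1)|\nabla z|^p\zeta .
\]
Integrating over $(0,T-\rho)$ and dividing by $\rho$ gives $\iint|\nabla z|^pv_\rho\le C$. The integral of $|A(z)|v_\rho$ over $\{|\nabla z|>L\}$ is thus at most $C/L$. Hence $A(z)v_\rho\to A(z)v$ in $L^1$.

Let $0\le\psi\in C^1_c(G)$ vanish near $t=0$ and $t=T$. By approximation, \eqref{xi} holds for the continuous function $\psi v_\rho$. Convexity then gives
\[
\int\psi v_\rho\,d\xi\le\int_G\Big(\psi\frac{|\nabla z(t+\rho)|^p-|\nabla z(t)|^p}{p\rho}-\big(A(z)\cdot\nabla\psi+h\psi\big)v_\rho+\psi vv_\rho\Big).
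\]
The first term tends to $-\frac1p\int\psi_t|\nabla z|^p$. Since $h\ge-C$, Fatou's lemma gives $\liminf\int h\psi v_\rho\ge\int h\psi v$. By \eqref{LE}, the upper limit of the right side is therefore nonpositive. This proves \eqref{compl}.

Another application of Fatou's lemma shows that the Lebesgue density of $\xi$ vanishes a.e.\ on $\{v>0\}$. So $v$ and $\xi$ are mutually singular, and $h-\Delta_pz=v-\xi$ is a Jordan decomposition.
\end{proof}

The part of $\xi$ on $\partial\Omega$ is formally $-A(z)\cdot\nu$. Thus \eqref{compl} also contains the Neumann condition for $z$, in the unilateral form appropriate to irreversibility. One cannot expect $\xi$ to be a function, because a convex kink of $z_0$ in a region at rest produces a singular part.

\begin{lemma}[Separation of components]\label{lem:sep}
Let $\bar p=\max\{p,2\}$. Every solution has the following properties for a.e.\ $t$.
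\begin{itemize}
\item[(a)] $z(t)\in W^{1,\bar p}(\Omega)$ and $\int_{\{z(t)<\delta\}}|\nabla z|^{\bar p}\le C(t)\delta$ for all $\delta>0$.
\item[(b)] If $P$ is a union of components of $G(t)$, then \eqref{force} and \eqref{VI} hold with $P$ in place of $G(t)$. If $P$ consists of fragments, \eqref{force} holds on $P$ for all $\zeta\in H^1(\Omega;\R^n)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $p\ge2$, (a) is \eqref{sub} with $\zeta=\min\{z,\delta\}$. If $p<2$, then $n=1$. Testing \eqref{sub} with approximations of the indicator functions of half-lines shows that $A(z(t))$ is bounded, and (a) follows as well.

The set $P\cap\{z\ge\delta\}$ is compact, so $\vartheta_\delta(z)\one_P\in W^{1,\bar p}(\Omega)$. Test \eqref{VI} with $\zeta\vartheta_\delta(z)\one_P$, drop the nonnegative term $\zeta\vartheta_\delta'(z)|\nabla z|^p$, and let $\delta\to0$. This gives \eqref{VI} on $P$.

In \eqref{force} it suffices to consider bounded $\zeta$. Test with $\zeta\vartheta_\delta(g(z))\one_P$. The term containing the gradient of the cut-off is at most
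\[
C\int_{\{\delta<g(z)<2\delta\}}g'(z)\,|\varphi_{,e}|\,|\nabla z| .
\]
It tends to zero, because $g'|\varphi_{,e}|^2$ and $|\nabla z|^2$ are integrable on $G(t)$ by \eqref{coer} and (a).
\end{proof}

\section{Degenerate limit of the regularized system}\label{s3}

We discretize and regularize simultaneously. For $k\ge1$ let $\tau=T2^{-k}$, $t_i=i\tau$ and $b^i=b(t_i)$. Start from $c^0=c_0$ and $z^0=(z_0-1/k)^+$; this shift of the initial value is taken from \cite{HK15a}.

Choose a displacement $\tilde u$ that attains $\C E_0$ up to $1/k$. Choose also a Lipschitz function $\chi$, compactly supported in $\{z_0>0\}$ and equal to $1$ on $\{z_0\ge1/k\}$, and put $\tilde u_k=b^0+\chi(\tilde u-b^0)$. Fix $0<\varepsilon=\varepsilon_k\le1/k$ so small that $\varepsilon\int_\Omega\varphi(c_0,\epsilon(\tilde u_k))\le1/k$.

In case (R) let $M_k=1$ and $\Phi_k=0$. In case (L) let $M_k(c)=\max\{1-c^2,\varepsilon\}$ and define $\Phi_k$ by $\Phi_k''=1/M_k$ and $\Phi_k(0)=\Phi_k'(0)=0$, as in \cite{EG96}.

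To have an exact discrete chain rule (cf.\ \cite{DN91}), we use the secant slope $H[r,s]=\int_0^1H'(s+\lambda(r-s))\,d\lambda$ of a $C^1$-function $H$. We write
\[
w^i=g(z^i)+\varepsilon,\qquad e^i=\epsilon(u^i),\qquad v^i=(z^{i-1}-z^i)/\tau .
\]
For each $i\ge0$, let $u^i$ minimize $\int_\Omega w^i\varphi(c^i,\epsilon(u))$ over $b^i+H^1_D$. For $i\ge1$ we first determine $z^i$ and then $(c^i,\mu^i)$, as follows.

\begin{lemma}[Discrete system]\label{lem:disc}
Given $(c^{i-1},u^{i-1},z^{i-1})$, there are $z^i\in W^{1,p}(\Omega)$ with $0\le z^i\le z^{i-1}$ and $c^i,\mu^i\in H^1(\Omega)$ such that
\begin{align}
&\int_\Omega\big(A(z^i)\cdot\nabla\zeta+(h^i-v^i)\zeta\big)\ge0&&\text{if }\zeta\in W^{1,p}(\Omega),\ 0\le z^i+\zeta\le z^{i-1},\label{dVI}\\
&\int_\Omega(c^i-c^{i-1})\zeta=-\tau\int_\Omega J^i\cdot\nabla\zeta&&\text{if }\zeta\in H^1(\Omega),\label{dmass}\\
&\int_\Omega\mu^i\zeta=\int_\Omega(\nabla c^i\cdot\nabla\zeta+R^i\zeta)&&\text{if }\zeta\in H^1(\Omega).\label{dchem}
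\end{align}
Here
\begin{align*}
h^i&=g[z^i,z^{i-1}]\,\varphi(c^{i-1},e^{i-1})+f[z^i,z^{i-1}],&
R^i&=\big(\Psi+w^i\varphi(\cdot,e^{i-1})\big)[c^i,c^{i-1}],\\
m^i&=M_k(c^i)\big(m(c^i,z^i)+\varepsilon\big),&
J^i&=m^i\,\nabla\big(\mu^i+\theta\Phi_k'(c^i)\big).
\end{align*}
\end{lemma}

\begin{proof}
The functional
\[
\int_\Omega\Big(\frac1p|\nabla z|^p+\frac{(z-z^{i-1})^2}{2\tau}+\int_{z^{i-1}}^z\big(g[r,z^{i-1}]\varphi(c^{i-1},e^{i-1})+f[r,z^{i-1}]\big)\,dr\Big)
\]
has a minimizer subject to $0\le z\le z^{i-1}$, and \eqref{dVI} is its optimality condition.

Let $V\subset H^1(\Omega)$ consist of the functions with mean zero. Write $c^i=c^{i-1}+y$ with $y\in V$, and regard $m^i$ and $R^i$ as functions of $y$. Let $a(y)\in V$ solve $\tau\int m^i\nabla a\cdot\nabla\zeta=\int y\zeta$ for all $\zeta\in V$. We need to solve
\[
\int_\Omega\nabla c^i\cdot\nabla\zeta+\int_\Omega\big(a(y)+\theta\Phi_k'(c^i)+R^i\big)\zeta=0\qquad\text{for all }\zeta\in V .
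\]
Since $H^1$ embeds compactly in $L^q$, the second integral defines a weakly-to-strongly continuous map $V\to V^*$. For $\zeta=y$ it is bounded below independently of $y$. Indeed, $\int a(y)y\ge0$, $\Phi_k$ is convex and nonnegative, and $R^iy$ is an increment of $\Psi+w^i\varphi(\cdot,e^{i-1})\ge-C$. The operator is thus bounded, pseudomonotone and coercive, and it has a zero by Brezis' theorem \cite[Theorem 27.A]{Ze90}. Put $\mu^i=-a(y)-\theta\Phi_k'(c^i)+\text{const}$, with the constant determined by \eqref{dchem} for $\zeta=1$.
\end{proof}

Let $Y^i=J^i/\sqrt{m^i}$ and $\sigma^i=w^i\varphi_{,e}(c^i,e^{i-1})$. On $[t_{i-1},t_i)$, the interpolants $c_k,u_k,e_k,z_k$ take the values with index $i-1$, and at $T$ they take the last values. The interpolants $\bar c_k,\bar z_k,\mu_k,v_k,h_k,R_k,J_k,Y_k,\sigma_k$ take the values with index $i$. Set
\begin{gather*}
\C P^i=\int_\Omega\Big(\frac1p|\nabla z^i|^p+f(z^i)\Big),\\
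\C B^i=\int_\Omega\Big(\frac12|\nabla c^i|^2+\Psi(c^i)+\theta\Phi_k(c^i)+w^i\varphi(c^i,e^i)\Big).
\end{gather*}
Comparing $u^0$ with $\tilde u_k$ and using $\Phi_k\le\Phi$ on $[-1,1]$, we get $\limsup_k(\C P^0+\C B^0)\le\C E_0$.

\begin{lemma}[A priori estimates]\label{lem:apr}
Uniformly in $j$, as $k\to\infty$,
\begin{equation}\label{dEI}
\C P^j+\C B^j+\int_0^{t_j}\!\!\int_\Omega(|Y_k|^2+v_k^2)\le\C E_0+\int_0^{t_j}\!\!\int_\Omega\sigma_k:\epsilon(b_t)+o(1).
\end{equation}
There are $C>0$ and $\beta\in(0,\frac12)$, independent of $k,i,j$, such that
\begin{itemize}
\item[(i)] $\|c^i\|_{H^1}+\|z^i\|_{W^{1,p}}+\|\sigma^i\|+\int_\Omega\big(w^i|e^i|^2+\theta\Phi_k(c^i)\big)\le C$,
\item[(ii)] $v_k$, $Y_k$ and $J_k$ are bounded by $C$ in $L^2(\Omega_T)$,
\item[(iii)] $\|c^j-c^i\|_{(H^1)^*}\le C|t_j-t_i|^{1/2}$ and $\|z^j-z^i\|_\infty\le C|t_j-t_i|^\beta$,
\item[(iv)] $\int_{\Omega_T}|\nabla\bar z_k|^pv_k\le C$.
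\end{itemize}
\end{lemma}

\begin{proof}
Let $\Lambda^i=\int(w^{i-1}-w^i)\varphi(c^{i-1},e^{i-1})\ge0$. Testing \eqref{dVI} with $\tau v^i$ gives
\begin{equation}\label{e1}
\C P^i+\tau\|v^i\|^2\le\C P^{i-1}+\Lambda^i .
\end{equation}
Let $\tilde{\C B}^i$ be $\C B^i$ with $e^{i-1}$ in place of $e^i$. Test \eqref{dmass} with $\mu^i+\theta\Phi_k'(c^i)$ and \eqref{dchem} with $c^i-c^{i-1}$. This gives $\tilde{\C B}^i+\tau\|Y^i\|^2+\Lambda^i\le\C B^{i-1}$. Comparing $u^i$ with $u^{i-1}+b^i-b^{i-1}$, we obtain
\begin{equation}\label{e2}
\C B^i+\tau\|Y^i\|^2+\Lambda^i\le\C B^{i-1}+\int_\Omega\sigma^i:\epsilon(b^i-b^{i-1})+C\|b^i-b^{i-1}\|_{H^1}^2 .
\end{equation}
Since $\sum_i\|b^i-b^{i-1}\|^2_{H^1}\to0$, adding \eqref{e1} and \eqref{e2} yields \eqref{dEI}.

By \eqref{coer} and conservation of mass, $\|\sigma^i\|^2\le C(\tilde{\C B}^i+C)\le C(\C B^{i-1}+C)$. Gronwall's lemma applied to \eqref{e2}, followed by \eqref{e1}, proves (i), (ii) and $\sum_i\Lambda^i\le C$. Item (iii) follows from \eqref{dmass} and by interpolating $L^\infty$ between $L^2$ and $W^{1,p}$.

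For (iv), put $y^i=\exp(-z^i)$ and $\zeta=(y^i)^{p-1}(y^i-y^{i-1})$. Then $\exp(-p)\,\tau v^i\le\zeta\le\tau v^i$, so $\zeta$ is admissible in \eqref{dVI}. By convexity,
\[
A(z^i)\cdot\nabla\zeta\le\tfrac1p\big(|\nabla y^{i-1}|^p-|\nabla y^i|^p\big)-(p-1)|\nabla z^i|^p\zeta .
\]
Sum over $i$ and use $\sum_i\tau\int|h^i|v^i\le\sum_i\Lambda^i+C$.
\end{proof}

From now on we pass to subsequences without relabeling.

\begin{lemma}\label{lem:cz}
There are $c$ and $z$ as in Definition \ref{def}(i) such that
\begin{itemize}
\item[(a)] $c_k(t),\bar c_k(t)\to c(t)$ in $L^q(\Omega)$ uniformly in $t$, and weakly in $H^1(\Omega)$,
\item[(b)] $z_k,\bar z_k\to z$ uniformly, $v_k\rightharpoonup v$ in $L^2(\Omega_T)$, and $\nabla\bar z_k\to\nabla z$ in $L^p(\Omega_T)$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (L), the bound $|c|\le1$ follows from $\Phi_k(c)\ge((|c|-1)^+)^2/(2\varepsilon)$. All other claims, except the last convergence, follow from Lemma \ref{lem:apr} and the Arzel\`a--Ascoli theorem.

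For the last one we argue as in \cite{HK15a}. Let $\delta_k=\|\bar z_k-z\|_\infty$ and test \eqref{dVI} with $(z-\delta_k)^+-\bar z_k$, which takes values in $[-2\delta_k,0]$. Since $h_k\ge-C$,
\[
\int_{\Omega_T}|\nabla\bar z_k|^p\le\int_{\Omega_T}|\nabla\bar z_k|^{p-1}|\nabla z|+2\delta_k\int_{\Omega_T}(v_k+C).
\]
So the $L^p$-norms converge, and weak convergence implies strong convergence.
\end{proof}

We now turn to the time regularity of $X_k=(c_k,e_k)$. Call the multiples of $T2^{-j}$ the points of level $j$, and let $\pi_j(t)$ be the largest such point not exceeding $t$. Fix a cylinder $N\times[0,t^*]$. For large $k$, the weights $w^i$ are bounded away from zero on it. For $1\le j\le k$ put
\[
V_j(X)=\sum_s\|X(s)-X(s^-)\|^2,\qquad s^-=s-T2^{-j},
\]
where $s$ runs over the points of level $j$ in $(0,t^*]$. For $e_k$ the norm is taken over $N$, and for all other functions over $\Omega$. The next proof uses the dyadic decomposition of the Rademacher--Menshov inequality.

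\begin{lemma}[Quadratic variation of the strain]\label{lem:var}
For every $\gamma\in(0,1)$ there is $C_\gamma$ such that $V_j(c_k)+V_j(e_k)\le C_\gamma2^{\gamma j}$ for all large $k$ and all $j\le k$.
\end{lemma}

\begin{proof}
The inequality $\|y\|^2\le\|y\|_{(H^1)^*}\|y\|_{H^1}$ and \eqref{dmass} give $V_j(c_k)\le C\int_0^T\|J_k\|\le C$.

Let $e^\star=-\frac12(\varphi^1)^{-1}\varphi^2$. If $\varphi^2$ is Lipschitz, then $V_j(e^\star(c_k))\le C$. Otherwise $n\le2$, and $c_k(s)$ is bounded in every $L^r$, $r<\infty$. Hence $\|e^\star(c_k(s))-e^\star(c_k(s^-))\|\le C_\gamma\|c_k(s)-c_k(s^-)\|^{1-\gamma}$. H\"older's inequality then gives $V_j(e^\star(c_k))\le C_\gamma2^{\gamma j}$. The same bound holds for $d=\epsilon(b)-e^\star(c_k)$.

Let $|a|_i^2=\int_\Omega w^i\varphi^1a:a$. For $a\in L^2(\Omega;\R^{n\times n}_{\rm sym})$, let $S(t_i)a$ be the element of $a+\epsilon(H^1_D)$ of least norm $|\cdot|_i$. The operator $S(t_i)$ is linear, and
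\[
e_k(s)=e^\star(c_k(s))+S(s)d(s)\qquad\text{at grid points }s.
\]
For $i\le l$ we have $w^l\le w^i$, so by orthogonality
\[
|S(t_i)a-S(t_l)a|_l^2=|S(t_i)a|_l^2-|S(t_l)a|_l^2\le|S(t_i)a|_i^2-|S(t_l)a|_l^2 .
\]
The right side telescopes. Hence, for grid points $s_0<s_1<\dots$ in $[0,t^*]$,
\begin{equation}\label{tel}
\|S(s_0)a\|^2_{L^2(N)}+\sum_r\|(S(s_r)-S(s_{r-1}))a\|_{L^2(N)}^2\le C\|a\|^2 .
\end{equation}
Now decompose
\begin{align*}
S(s)d(s)-S(s^-)d(s^-)={}&S(s)\big(d(s)-d(s^-)\big)+\big(S(s)-S(s^-)\big)d(0)\\
&+\sum_{r=1}^j\big(S(s)-S(s^-)\big)\big[d(\pi_rs^-)-d(\pi_{r-1}s^-)\big].
\end{align*}
The square bracket depends only on the interval of level $r$ that contains $s^-$. Apply \eqref{tel} within each such interval. The sum over $s$ of the squared $L^2(N)$-norms of the $r$-th term is then at most $CV_r(d)$. Therefore
\[
V_j(e_k)^{1/2}\le V_j(e^\star(c_k))^{1/2}+C+C\sum_{r=1}^jV_r(d)^{1/2}\le C_\gamma2^{\gamma j/2}.\qedhere
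\]
\end{proof}

\begin{lemma}[Convergence of the strain]\label{lem:strain}
There is $e$ with $e_k\to e$ in $L^2_\loc(G)$. For a.e.\ $t$ we have $e(t)=\epsilon(u(t))$ with $u(t)\in H^1_\loc(G(t);\R^n)$ and $u(t)=b(t)$ on $D\cap G(t)$. On every cylinder,
\begin{equation}\label{UI}
\lim_{L\to\infty}\limsup_{k\to\infty}\int_{\{|X_k|>L\}}|X_k|^2v_k=0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: dyadic times.} Let $s/T$ be dyadic and let $N$ be a cell with $\ol N\subset G(s)$. By \eqref{korn}, $y_k=u_k(s)-b(s)-a_k$ is bounded in $H^1(N)$ for suitable rigid motions $a_k$. We take $a_k=0$ if $\C H^{n-1}(N\cap D)>0$. Along a subsequence, $y_k\to y$ weakly in $H^1(N)$ and strongly in $L^2(N)$.

For $\chi\in C^1_c(N)$, the function $\chi^2(y_k-y)$ lies in $H^1_D$. Use it in the Euler--Lagrange equation of $u_k(s)$. The weights converge uniformly to a positive limit and $\varphi^2(c_k(s))$ converges in $L^2$, so $\|\chi\epsilon(y_k-y)\|\to0$. By a diagonal argument, $X_k(s)$ converges in $L^2_\loc(G(s))$ for every dyadic time $s$.

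\emph{Step 2: chaining.} Fix a cylinder, and let $\varrho=1$ or $\varrho=v_k$. For each interval $I$ of level $j\le k$, Lemma \ref{lem:apr}(iii) gives $\int_I\varrho\,dt\le C2^{-\beta j}$ uniformly in $x$. On $I=[s,s+T2^{-j})$, the difference $X_k\circ\pi_j-X_k\circ\pi_{j-1}$ equals $0$ or $X_k(s)-X_k(s^-)$. Since $X_k=X_k\circ\pi_k$, Lemma \ref{lem:var} with $\gamma=\beta/2$ yields
\begin{equation}\label{chain}
\Big(\int_0^{t^*}\!\!\int_N|X_k-X_k\circ\pi_l|^2\varrho\Big)^{1/2}\le C\sum_{j>l}2^{-\beta j/4}\le C2^{-\beta l/4}.
\end{equation}
With $\varrho=1$, this and Step 1 show that $X_k$ is a Cauchy sequence in $L^2$ on the cylinder.

With $\varrho=v_k$, we use $\int_0^Tv_k\,dt\le1$ and
\[
|X_k|^2\one_{\{|X_k|>L\}}\le4|X_k-X_k\circ\pi_l|^2+4|X_k\circ\pi_l|^2\one_{\{|X_k\circ\pi_l|>L/2\}} .
\]
The integral in \eqref{UI} is therefore at most
\[
C2^{-\beta l/2}+4\sum_s\int_{N\cap\{|X_k(s)|>L/2\}}|X_k(s)|^2,
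\]
where $s$ runs over the finitely many points of level $l$ in $[0,t^*)$. By Step 1, the sum tends to zero as $L\to\infty$, uniformly for large $k$. Letting $l\to\infty$ proves \eqref{UI}.

\emph{Step 3: the displacement.} We may assume that $e_k(t)\to e(t)$ in $L^2_\loc(G(t))$ for a.e.\ $t$. In each component $P$ of $G(t)$ choose a cell $N$ with $\ol N\subset P$. If $P$ is not a fragment, choose it with $\C H^{n-1}(N\cap D)>0$. On a fragment, subtract from $u_k(t)$ its $L^2(N)$-projection onto the rigid motions. By \eqref{korn}, the resulting functions converge in $H^1_\loc(P)$, and their limit is $u(t)$.
\end{proof}

\begin{lemma}\label{lem:prod}
We have $h_k\to h$ in $L^1_\loc(G)$. Moreover, $h_kv_k\rightharpoonup hv$ and $A(\bar z_k)v_k\rightharpoonup A(z)v$ in $L^1_\loc(G)$.
\end{lemma}

\begin{proof}
The first claim follows from $|h_k|\le C(1+|X_k|^2)$ and Lemma \ref{lem:strain}. Let $H_k$ be $h_k$ or a component of $A(\bar z_k)$. On a cylinder, $H_k$ converges in measure. By \eqref{UI} or Lemma \ref{lem:apr}(iv), we have $\limsup_k\int_{\{|H_k|>L\}}|H_k|v_k\to0$ as $L\to\infty$. The truncation of $H_k$ at height $L$ converges strongly in $L^2$, so its product with $v_k$ converges weakly in $L^1$. The same argument for $|H_k|$ shows that the limit product is integrable. Now let $L\to\infty$.
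\end{proof}

\begin{lemma}[Chemical potential]\label{lem:mu}
The sequence $\mu_k$ is bounded in $L^2_\loc(G)$. In case (L), $\nabla M_k(\bar c_k)\to\nabla M(c)$ in $L^2_\loc(G)$.
\end{lemma}

\begin{proof}
Since $w^i\le w^{i-1}$, (A3) and Lemma \ref{lem:apr} show that $R_k$ is bounded in $L^\infty(0,T;L^{q'}(\Omega))$, and in $L^\infty(0,T;L^2(\Omega))$ in case (L). Fix a cylinder $N\times[0,t^*]$.

In case (R), $\nabla\mu_k$ is bounded in $L^2$ on the cylinder. Testing \eqref{dchem} with a fixed bump function in $N$ bounds a weighted mean of $\mu_k(t)$. Poincar\'e's inequality gives the claim.

In case (L), let $\chi\in C^1_c(G(t^*))$ equal $1$ on $N$, and let $\hat\mu^i=\mu^i+\theta\Phi_k'(c^i)$. Testing \eqref{dchem} with $\chi^2\mu^i$ gives
\[
\int\chi^2\Big(|\mu^i|^2+\frac{\theta|\nabla c^i|^2}{M_k(c^i)}\Big)=\int\Big(\chi^2\nabla\hat\mu^i\cdot\nabla c^i+2\chi\mu^i\nabla\chi\cdot\nabla c^i+\chi^2R^i\mu^i\Big).
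\]
By Young's inequality, for $t_i\le t^*$,
\[
\|\chi\mu^i\|^2\le C+C\int\chi^2M_k(c^i)|\nabla\hat\mu^i|^2\le C+C\|Y^i\|^2 .
\]
This proves the bound. Testing \eqref{dchem} with $\psi(\bar c_k-c)$, where $0\le\psi\in C^1_c(G)$, now shows that $\nabla\bar c_k\to\nabla c$ in $L^2_\loc(G)$. Finally, $|M_k'|\le2$, $M_k'(\bar c_k)\to-2c$ a.e.\ on $\{|c|<1\}$, and $\nabla c=0$ a.e.\ on $\{|c|=1\}$. This gives the last claim.
\end{proof}

We can now verify Definition \ref{def} for the limit.
\begin{itemize}
\item \emph{Equilibrium.} Consider the stresses $(g(z_k)+\varepsilon)\varphi_{,e}(c_k,e_k)$ and $\sigma_k$. On $\{z\le\delta\}$ their squared $L^2$-norms are at most $C\delta+o(1)$. On the compact set $\{z\ge\delta\}$ they converge strongly. So both converge to $W_{,e}\one_G$ in $L^2(\Omega_T)$, and \eqref{force} follows.

\item \emph{Diffusion.} Let $Y_k\rightharpoonup Y$ in $L^2(\Omega_T)$ and $\mu_k\rightharpoonup\mu$ in $L^2_\loc(G)$. The discrete mobilities converge boundedly a.e.\ to $mM$. Hence $J_k\rightharpoonup J=\sqrt{mM}\,Y$, which gives \eqref{mass}. We redefine $Y=0$ outside $G$, which leaves $J$ unchanged. Equation \eqref{flux} follows from Lemma \ref{lem:mu} and
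\[
\frac{J_k}{m(\bar c_k,\bar z_k)+\varepsilon}=M_k(\bar c_k)\nabla\mu_k+\theta\nabla\bar c_k .
\]
Equation \eqref{chem} follows because $R_k$ is bounded in $L^\infty(0,T;L^{q'})$ and converges a.e.\ on $G$.

\item \emph{Variational inequality.} Let $0\le\zeta\in W^{1,p}(\Omega)$ have compact support in $G(t^*)$. For large $k$ and $t_i\le t^*$, a small multiple of $-\zeta$ is admissible in \eqref{dVI}. Integrate against nonnegative functions of time and pass to the limit. By separability, for a.e.\ $t$ we obtain \eqref{VI} for all $\zeta\ge0$ with compact support in $G(t)$. For general $\zeta\ge0$, test with $\zeta\vartheta_\delta(z)$, drop the term $\zeta\vartheta_\delta'(z)|\nabla z|^p$, and use monotone convergence. The choice $\zeta=1$ shows that $W_{,z}\in L^1(G)$.

\item \emph{Inequality \eqref{LE}.} We may assume $\psi\le1$. With $\psi^i=\psi(t_i)$, test \eqref{dVI} with $\tau\psi^iv^i$. By convexity,
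\[
\tau\int\psi^i|v^i|^2\le\frac1p\int\psi^i\big(|\nabla z^{i-1}|^p-|\nabla z^i|^p\big)+\tau\int\big(A(z^i)\cdot\nabla\psi^i+h^i\psi^i\big)v^i .
\]
Sum by parts, discard the final term, and use $|\nabla z^0|\le|\nabla z_0|$. Lemmas \ref{lem:cz} and \ref{lem:prod} then give \eqref{LE}.

\item \emph{Energy inequality.} The work term in \eqref{dEI} converges, since $\sigma_k$ converges in $L^2(\Omega_T)$ and is bounded in $L^\infty(0,T;L^2)$. The left side is lower semicontinuous for a.e.\ $t$. For the elastic term we use $\varphi\ge0$ and exhaust $G(t)$ by compact sets. For the logarithmic term we use Fatou's lemma. This gives \eqref{EI} and the bound on $W$.
\end{itemize}

\section{Existence results}\label{s4}

Section \ref{s3} and Proposition \ref{prop:law} prove our main theorem.

\begin{theorem}[Global-in-time solutions]\label{thm:main}
Assume (A1)--(A4), in case (R) or (L). For every $T>0$ there is a solution in the sense of Definition \ref{def}. It satisfies the damage inclusion in the sense of \eqref{xi} and \eqref{compl}. In particular, \eqref{law} holds in $\{z>0\}$ in the sense of measures and almost everywhere.
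\end{theorem}

Restriction of this solution solves the problem of Section 1 with no fineness parameter. As in \cite{HK15b}, $SBV$ denotes the functions of time whose derivative consists of an absolutely continuous part $\partial_t^a$ and jumps.

\begin{theorem}[Exact time-dependent domain]\label{thm:excl}
Given a solution, let $F(t)=\mathfrak A_D(G(t))$ and $\hat z=z\one_F$.
\begin{itemize}
\item[(a)] The set $F$ is shrinking and $u\in L^\infty_tH^1_{x,\loc}(F)$. Moreover,
\[
\hat z\in L^\infty(0,T;W^{1,p}(\Omega))\cap SBV(0,T;L^1(\Omega)),\qquad \partial_t^a\hat z=z_t\one_F .
\]
With the conventions $\hat z^-(0)=z_0$ and $\hat z^+(T)=\hat z(T)$, for \emph{every} $t$,
\[
F(t)=\mathfrak A_D(\{\hat z^-(t)>0\}),\qquad \hat z^+(t)=\hat z^-(t)\one_{F(t)} .
\]
\item[(b)] The system \eqref{sys} holds on $F$, in the sense of Definition \ref{def} and Proposition \ref{prop:law} with test functions supported in $F$. We have $z=0$ on $\partial F(t)\setminus F(t)$. Both \eqref{force} and \eqref{VI} hold with $F(t)$ in place of $G(t)$, without restriction on the supports.
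\item[(c)] If $\Psi,f\ge0$, then \eqref{EI} holds with the energy, the dissipation and the work integrated over $F$ only.
\end{itemize}
\end{theorem}

\begin{proof}
Let $x\in F(t)$. A finite chain of cells with closures in $G(t)$ joins $x$ to a cell that meets $D$ in positive measure. By continuity this chain lies in $G(s)$ for all $s<t+\rho$, for some $\rho>0$. So $F$ is shrinking. By \eqref{korn}, $u$ is determined on $F$ by $e$ and $b$, and has the stated regularity. Letting $\delta\to0$ in $(z-\delta)^+\one_{F(t)}$ shows that $\hat z(t)\in W^{1,p}(\Omega)$, with gradient $\one_{F(t)}\nabla z$.

Let $H(t)=G(t)\cap\bigcap_{s<t}F(s)$. This is a union of components of $G(t)$ and contains $F(t)$, so $\mathfrak A_D(H(t))=F(t)$. Also $\hat z^-(t)=z(t)\one_{H(t)}$ and $\hat z^+(t)=z(t)\one_{F(t)}$. The relatively open sets $P_t=H(t)\setminus F(t)$ are pairwise disjoint, so only countably many are nonempty. When a point $x$ leaves $F$ at time $s$, either $z(x,s)=0$ or $x\in P_s$. Hence
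\[
\hat z(t)=z_0+\int_0^tz_t\one_F\,ds-\sum_{0\le s\le t}z(s)\one_{P_s},
\]
and the series converges absolutely in $L^1(\Omega)$. This proves (a).

Part (b) follows from Lemma \ref{lem:sep}, because $F$ is open in $G$ and $F(t)$ is closed in $G(t)$. By the same lemma the work on $G(t)\setminus F(t)$ vanishes. This gives (c).
\end{proof}

If fragments are to be deleted during the evolution, as in \cite{HK15b}, finitely many deletions suffice for a given fineness. We write $|\cdot|$ for Lebesgue measure.

\begin{corollary}[Finitely many deletions]\label{cor:eta}
Let $\{z_0>0\}$ have no fragments, and let $\eta>0$. There are times $0=s_0<\dots<s_l\le T$ with $l\le|\Omega|/\eta$, and a solution on each interval between consecutive points of $\{s_0,\dots,s_l,T\}$, with the following properties.
\begin{itemize}
\item[(a)] At $s_j$ the concentration is continuous and $z^+=z^-\one_{F(s_j)}$.
\item[(b)] $|G(t)\setminus F(t)|<\eta$ for all $t$, with $z$ taken right-continuous.
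\item[(c)] The law \eqref{law} holds on each interval. Inequality \eqref{EI} holds on $[0,T]$ with $\sum_{0<s_j\le t}(\C E^-_j-\C E^+_j)$ added on the left. Here $\C E_j^-=\esslim_{t\uparrow s_j}\C E(t)$, and $\C E_j^+$ is the value $\C E_0$ for the data at $s_j$.
\end{itemize}
\end{corollary}

\begin{proof}
For a solution starting at $s_j$, the function $t\mapsto|G(t)\setminus F(t)|$ vanishes at $s_j$. It is right-continuous, because $G$ and $F$ are shrinking. Let $s_{j+1}>s_j$ be the first time at which it is at least $\eta$, if there is one. Restart there from $(c,z\one_F)$ by Theorem \ref{thm:main}. Each restart permanently removes a volume of at least $\eta$. Adding the energy inequalities of the pieces gives (c).
\end{proof}

The next theorem supplies boundary conditions for the concentration on the completely damaged boundary: no mass crosses it, and $c$ does not change on it. With $P=F(s)$, it shows that freezing $c$ in all fragments present at time $s$ preserves both $H^1$-regularity and the mass balance.

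\begin{theorem}[Chemical decoupling]\label{thm:cubic}
Let $m(c,z)\le Cz^3$. For every solution, all $0\le s<t\le T$ and every union $P$ of components of $G(s)$,
\begin{equation}\label{dec}
\begin{gathered}
\one_P\big(c(t)-c(s)\big)\in H^1(\Omega),\\
\int_P\big(c(t)-c(s)\big)\zeta=-\int_s^t\!\!\int_PJ\cdot\nabla\zeta\quad\text{for all }\zeta\in H^1(\Omega).
\end{gathered}
\end{equation}
For $m=z^\alpha$ with any $0<\alpha<3$, the first assertion fails for some solution.
\end{theorem}

\begin{proof}
\emph{Step 1: regular times.} Suppose first that Lemma \ref{lem:sep}(a) holds at $s$. Put $y=z(s)$, $\tilde c=c(t)-c(s)$ and $\tilde J=\int_s^tJ$. Then $\int\tilde c\zeta=-\int\tilde J\cdot\nabla\zeta$. Since $z$ is nonincreasing, $|\tilde J|\le Cy^{3/2}\tilde Y$ with $\tilde Y=(\int_0^T|Y|^2dt)^{1/2}\in L^2(\Omega)$.

Test with $\zeta\min\{y/\delta,1\}\one_P$, where $\zeta$ is smooth. The term containing $\nabla y$ is $O(\delta^{1/2})$. This proves the second assertion.

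Let $\omega=\min\{|\tilde c|,1\}$, $\chi=1-\vartheta_\delta(y)$ and $I_\delta=\int_\Omega\omega^2\chi^2$. Let $\kappa_\delta$ be the $L^2$-norm of $\tilde Y$ on $\{0<y<2\delta\}$, so that $\kappa_\delta\to0$. Testing with $\operatorname{sgn}(\tilde c)\,\omega\chi^2$ gives
\[
I_\delta\le C\delta^{3/2}\kappa_\delta\big(\|\nabla\tilde c\|+\delta^{-1}\|\omega\chi\nabla y\|\big).
\]
Since $\omega\chi\le1$, H\"older's inequality and Lemma \ref{lem:sep}(a) give $\|\omega\chi\nabla y\|\le C\delta^{1/\bar p}I_\delta^{1/2-1/\bar p}$. Thus
\[
I_\delta/\delta\le C\kappa_\delta\big(\delta^{1/2}+(I_\delta/\delta)^{1/2-1/\bar p}\big),
\]
and hence $I_\delta=o(\delta)$.

Let $S(r)=\operatorname{sgn}(r)\min\{(|r|-1/j)^+,j\}$. Then $|S(\tilde c)|\le C_j\omega^2$, and so
\[
\frac1\delta\int_{\{y<\delta\}}|S(\tilde c)||\nabla y|\le C_j(I_\delta/\delta)^{1-1/\bar p}\to0 .
\]
Therefore $S(\tilde c)\min\{y/\delta,1\}\one_P$ converges in $W^{1,1}(\Omega)$, and $\nabla(\one_PS(\tilde c))=\one_P\nabla S(\tilde c)$. Letting $j\to\infty$ gives $\nabla(\one_P\tilde c)=\one_P\nabla\tilde c$.

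\emph{Step 2: arbitrary times.} Choose regular times $s'\downarrow s$ and apply Step 1 to $P\cap G(s')$. After time $s'$ the flux vanishes outside $G(s')$. So does $c(t)-c(s')$, because $I_\delta\to0$. Thus \eqref{dec} holds for $(s',t,P)$ with a uniform $H^1$-bound, and we can pass to the limit.

\emph{Step 3: optimality.} In case (R), take $\Omega=(-1,1)$, $D=\{-1\}$, $p=2$, $W=ze^2$, $\Psi=0$, $f(z)=-z$ and $b=0$. Then $u=0$ and $z=|x|-x^2/2$ satisfy (ii) and (iv) of Definition \ref{def}, and $P=(0,1]$ is a fragment.

Let $V$ be the space of even $H^1$-functions with mean zero, and let $j_\phi(x)=\int_0^x\phi$. Since $\alpha<3$, the form $Q(\phi,\zeta)=\int j_\phi j_\zeta/z^\alpha$ is bounded by $C\|\phi\|_\infty\|\zeta\|_\infty$. So it is compact and positive definite on $V$. The eigenfunctions, defined by $\int\phi_x\zeta_x=\lambda Q(\phi,\zeta)$ for all $\zeta\in V$, are complete in $V$. Hence one of them has $\phi(0)\ne0$.

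Put $c=\exp(-\lambda t)\phi$ and $J=-\lambda\exp(-\lambda t)j_\phi$, and define an even $\mu$ by $\mu_x=J/z^\alpha$. The eigenvalue equation gives \eqref{chem} for test functions with mean zero on each component, and for all test functions after adjusting the constant in $\mu$. Also $\frac d{dt}\frac12\|c_x\|^2=-\int J^2/z^\alpha$. So we have a solution, and $\one_P(c(t)-c(0))$ is discontinuous at $x=0$ for $t>0$.
\end{proof}

Our last result shows that \eqref{EI} cannot be improved to an identity.

\begin{theorem}[Loss of energy at rupture]\label{thm:loss}
In case (R), let $\Omega=(-1,1)$, $D=\{\pm1\}$, $p=2$, $W=ze^2$, $f=\Psi=0$ and $c_0=0$. There are $0<T_*<T$, a smooth $z_0>0$ and boundary data $b$ such that, for every solution, $\C E_m=\int_G(\frac12z_x^2+ze^2)\,dx$ satisfies
\[
\esslim_{t\downarrow T_*}\C E_m(t)\le\esslim_{t\uparrow T_*}\C E_m(t)-8 ,
\]
although no fragment is present at time $T_*$. In particular, solutions with $c\equiv0$ exist, and none of them satisfies \eqref{EI} with equality for a.e.\ $t$.
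\end{theorem}

\begin{proof}
\emph{Step 1: a quenching solution.} For small $\kappa>0$, define $z_0$ by
\[
z_0^{5/2}=\tfrac1{64}+\tfrac{5\kappa}{2\pi}(1-\cos\pi x).
\]
Then $z_0\le\frac14$ and $z_0''\le z_0^{-2}$. Let $y$ be the smooth, even, $2$-periodic solution of $y_t=y_{xx}-y^{-2}$ with $y(0)=z_0$, on its maximal interval $[0,T_*)$. By the maximum principle, $y_t\le0$, and $y_x\ge0$ on $(0,1)$. Integrating the equation shows that $T_*<\infty$, and so $y(0,t)\to0$ as $t\uparrow T_*$.

We bound the profile from below by the method of \cite{FM85}, used for quenching in \cite{DL89}. On $(0,1)$ let $K=\kappa\sin(\pi x)y^{-3/2}$ and $Z=y_x-K$. With $B=2y^{-3}-3\kappa\pi\cos(\pi x)y^{-5/2}$, a direct computation gives
\[
Z_t-Z_{xx}-BZ\ge y^{-3}K\big(\tfrac12-3\kappa\pi y^{1/2}-\pi^2y^3\big)\ge0 .
\]
Since $Z=0$ on the parabolic boundary, $Z\ge0$. Integrating in $x$ gives $y\ge C^{-1}|x|^{4/5}$.

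Hence $\ell(t)=\int_\Omega y^{-1}\ge8$ is nondecreasing and bounded. Extend it as a constant beyond $T_*$. Then $b=\ell(t)x/2$ satisfies (A4).

\emph{Step 2: before rupture.} Consider any solution, on an interval $[0,t_1]\subset[0,T_*)$ where $z>0$. By \eqref{force}, $ze=\ell/\int_\Omega z^{-1}$. So $h=e^2$ satisfies $\|h-y^{-2}\|\le C\|z-y\|$.

Add \eqref{LE} with $\psi$ approximating $\one_{[0,t]}$, \eqref{VI} with $\zeta=-y_t$, and the equation for $y$ tested with $(z-y)_t$. For a.e.\ $t\le t_1$ this gives
\[
\frac12\|(z-y)_x(t)\|^2+\int_0^t\|(z-y)_t\|^2\le-\int_0^t\!\!\int_\Omega(h-y^{-2})(z-y)_t .
\]
By Gronwall's lemma $z=y$ on $[0,t_1]$, and by continuity on $[0,T_*]$. Before $T_*$ we thus have $\C E_m=\frac12\|y_x\|^2+\ell$. Its lower limit as $t\uparrow T_*$ is at least $\frac12\|z_x(T_*)\|^2+8$. The only zero of $z(T_*)$ is $x=0$, so there is no fragment.

\emph{Step 3: after rupture.} For a.e.\ $t>T_*$, the function $ze\one_G$ is constant in $x$. Also $z\le C|x|^{1/2}$ and $e^2=W_{,z}$ is integrable. So the constant is zero, and $\C E_m=\frac12\|z_x\|^2$. It remains to show that this quantity does not jump up.

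Extend $z$ periodically by reflection at $\pm1$, and take norms over a period. By \eqref{VI}, $a=z_x(t)$ satisfies $a_x\ge-v$, so $a(x)-a(x+\rho)\le\int_x^{x+\rho}v$. The positive part of $a$ therefore satisfies
\[
\|a^+(\cdot+\rho)-a^+\|^2=2\int a^+\big(a^+-a^+(\cdot+\rho)\big)\le2\rho\|a\|\|v\| ,
\]
and the negative part satisfies the same bound. Let $D_\rho$ be the difference quotient in $x$. Averaging gives $\|z_x(t)-D_\rho z(t)\|^2\le C\rho\|v(t)\|$. With $\rho=(t-T_*)^{1/2}$ we get
\[
\|z_x(t)-z_x(T_*)\|\le C\big(\rho\|v(t)\|\big)^{1/2}+2\Big(\int_{T_*}^t\|v\|^2\Big)^{1/2}+\|D_\rho z(T_*)-z_x(T_*)\| .
\]
The last two terms tend to zero as $t\downarrow T_*$. The first has essential lower limit zero, because $\|v\|^2$ is integrable. This proves the stated inequality.

Finally, replacing $c,\mu,J$ by zero in any solution gives another solution. Equality in \eqref{EI} would make its energy $\C E_m$ a.e.\ equal to a continuous function.
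\end{proof}

\begin{remark}\label{rem:spur}
The lost energy explains why \eqref{LE} is needed. In the example, $y$ satisfies the energy identity on $[0,T_*)$. Continue it from $T_*$ by a solution with $c\equiv0$ for the potential $f(z)=\gamma z$, where $0<\gamma\le1$. The elastic part of $\C E_0$ vanishes for the new data, and $\gamma\int_\Omega y(T_*)<8$. So the concatenation satisfies \eqref{force}, \eqref{VI} and \eqref{EI} for the original potential $f=0$.

After $T_*$, however, $v=(\gamma-z_{xx})^+$ in $G$, and $\int_\Omega v\ge\gamma|G(t)|$ by \eqref{VI}. Hence $v\ne(-z_{xx})^+$ on a set of positive measure. The variational inequality and the total energy inequality thus admit a continuum of evolutions that violate \eqref{law}.
\end{remark}

\end{document}
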